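\documentclass[10pt,a4paper]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\bra}[1]{\langle\,#1\,|}
\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\rb}[1]{({#1}|}
\newcommand{\rk}[1]{|{#1})}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\spp}{\mathsf{p}}
\newcommand{\st}{\mathsf{t}}

\title{Correlation functions of the open XXZ spin 1/2 chain\\ with unparallel boundary fields from a one-site recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

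\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulae of Niccoli and Terras for correlation functions of the open XXZ chain with an arbitrary field on the first site and a special longitudinal field on the last one. The proof rests on one identity, which expresses a Bethe state through those of the chain with one site less. This identity gives the action of the local operators and that of the transfer matrix, and the latter determines the scalar products. Separation of variables, the quantum inverse problem and the boundary-bulk decomposition are not needed. The multiple sums for the finite chain are proved from the definition of the model. The multiple integrals for the half-infinite chain follow under the large-size assumptions of the original derivation, which we state explicitly.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{NicT22}, Niccoli and Terras computed a class of correlation functions of the open XXZ spin 1/2 chain with a generic magnetic field on site $1$ and a particular longitudinal field on site $N$. Their result is a multiple sum over Bethe roots for the finite chain (Theorem~5.1 there), which becomes a multiple integral for the half-infinite chain (Theorem~5.2 there). The purpose of this paper is to reach both formulae by a much shorter route.

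For a longitudinal boundary field, such integrals were found by means of vertex operators in \cite{JimKKKM95}, and recovered in \cite{KitKMNST07} from Sklyanin's algebraic Bethe ansatz \cite{Skl88}. The method of \cite{KitKMNST07} expands a boundary state on bulk Bethe states, acts on these through the solution of the bulk inverse problem, and resums the result. For unparallel fields it was combined with Separation of Variables (SoV) in \cite{Nic21,NicT22}, and the results were then extended to two fields related by a constraint \cite{NicT23} and to the XYZ chain \cite{NicT25}. Two recent works treat neighbouring questions: \cite{NicT26} places the local operators next to the special boundary, and \cite{BarBR26} computes the mean value of an edge spin for unconstrained fields. We know of no shorter derivation of the formulae considered here.

The proof in \cite{NicT22} requires a gauged bulk Yang-Baxter algebra, gauged versions of the inverse problem and of the boundary-bulk decomposition, and a long induction for the action of the local operators. It takes the scalar products from the SoV results of \cite{KitMNT18}, through a limit in the boundary parameters. We replace all of this by the following observation. A Bethe state depends rationally on the exponential of the first inhomogeneity parameter, and interpolation in this parameter expresses it through Bethe states on the sites $2,\dots,N$. The resulting identity allows one to remove a site or to put one back, which is all that a local operator does. Applied to the auxiliary space, viewed as one more site, it also gives the action of the transfer matrix.

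Several ingredients are borrowed. The gauge vectors and the Bethe states are those of \cite{Bax73,CaoLSW03,NicT22}. The Temperley-Lieb form of this boundary condition goes back to \cite{PasS90}, see also \cite{NicRG05}. Interpolation in an inhomogeneity parameter is the method of Korepin and Izergin \cite{Kor82,Ize87}, applied to wave functions with a reflecting end in \cite{Mot17}, and our recursion is a dynamical open-chain analogue of the two-component formula of \cite{IzeK84}. The idea that the action of the transfer matrix forces Slavnov's determinant \cite{Sla89} is due to Belliard and Slavnov \cite{BelS19,BelPS21}; we phrase it in an exterior algebra. Our contribution is to obtain the whole computation from the one recursion.

The scope of the proof is the following. For the finite chain we use without proof only the reflection equation and the commutativity of the transfer matrices \cite{Skl88}. For the half-infinite chain, the distribution of the Bethe roots is an input, as it is in \cite{NicT22}. In the massless regime, so is the smallness of the contribution of very large roots, which is tacit in \cite{NicT22}. We do not prove these inputs.

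\medskip

Section~\ref{sec-model} defines the model and puts it in a convenient gauge. Section~\ref{sec-states} proves the recursion and deduces the action of the transfer matrix. Section~\ref{sec-action} iterates the recursion to act with local operators. Section~\ref{sec-corr} computes the scalar products and proves the two theorems. Appendix~\ref{app} shows that the Bethe eigenstates do not vanish.

\section{The open spin-1/2 XXZ chain}
\label{sec-model}

Throughout the paper we write
\begin{equation}
 [u]=\sinh u,\qquad [u\pm v]=[u+v]\,[u-v]=\sinh^2u-\sinh^2v .
\end{equation}
The Hamiltonian acts on $\mathcal H=(\mathbb C^2)^{\otimes N}$ and reads, with $\Delta=\cosh\eta$,
\begin{multline}
 H=\sum_{n=1}^{N-1}\big(\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}+\Delta\,\sigma^z_n\sigma^z_{n+1}\big)-[\eta]\,\sigma_N^z\\
 +\frac{[\eta]}{[\varsigma_-]}\big(\sigma_1^z\cosh\varsigma_-+2\kappa_-(\sigma_1^x\cosh\tau_-+i\sigma_1^y\sinh\tau_-)\big).
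\end{multline}

\subsection{Transfer matrix and local operators}

Let $R(u)$ be the six-vertex $R$-matrix with weights $[u+\eta]$, $[u]$, $[\eta]$. With $u=\lambda-\eta/2$ and $v=\lambda+\eta/2$, set
\begin{align}
 &\mathcal U(\lambda)=R_{01}(u-\xi_1)\cdots R_{0N}(u-\xi_N)\,e^{-u\sigma_0^z}\,R_{0N}(u+\xi_N)\cdots R_{01}(u+\xi_1),\\
 &\mathcal T(\lambda)=\tr_0\big(K_+(\lambda)\,\mathcal U(\lambda)\big),\qquad
 K_+(\lambda)=\frac1{[\varsigma_-]}
 \begin{pmatrix} [\varsigma_-+v] & \kappa_-e^{\tau_-}[2v]\\ \kappa_-e^{-\tau_-}[2v] & [\varsigma_--v]\end{pmatrix}.
\end{align}
The transfer matrices $\mathcal T(\lambda)$ commute, and they generate $H$ when all $\xi_n$ vanish \cite{Skl88}.

Define $\varphi,\psi$ by $2\kappa_-[\varphi]\cosh\psi=[\varsigma_-]$ and $2\kappa_-[\psi]\cosh\varphi=\cosh\varsigma_-$. For a fixed sign $\varepsilon$, put
\begin{equation}
 \varsigma_1=\varepsilon\varphi,\qquad \varsigma_2=-\varepsilon\psi+\tfrac{i\pi}2,\qquad
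 \eta\alpha=-\tau_--\varepsilon\tfrac{i\pi}2,\qquad \eta\beta=\varsigma_1+\varsigma_2 .
\end{equation}
In terms of these parameters,
\begin{equation}\label{params}
 \coth\varsigma_-=-\coth\varsigma_1\coth\varsigma_2,\qquad
 \frac{2\kappa_-e^{\tau_-}}{[\varsigma_-]}=\frac{e^{-\eta\alpha}}{[\varsigma_1][\varsigma_2]},\qquad
 \frac{2\kappa_-e^{-\tau_-}}{[\varsigma_-]}=-\frac{e^{\eta\alpha}}{[\varsigma_1][\varsigma_2]} .
\end{equation}
We also set $w_n=\xi_n-\eta/2$ and
\begin{equation}
 \sk(z)=[z+\tfrac\eta2-\varsigma_1]\,[z+\tfrac\eta2-\varsigma_2],\qquad
 \sd_n(z)=\prod_{k=n+1}^N[w_k+z]\,[w_k+\eta-z],\qquad \sd=\sd_0 .
\end{equation}

Fix $m\le N$ and $\boldsymbol\epsilon,\boldsymbol\epsilon'\in\{1,2\}^m$ with $\sum_n\epsilon_n=\sum_n\epsilon'_n$. They define two paths of heights,
\begin{equation}
 b_n=\beta-\sum_{r\le n}(-1)^{\epsilon_r},\qquad \bar b_n=\beta-\sum_{r\le n}(-1)^{\epsilon'_r},
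\end{equation}
with $b_0=\bar b_0=\beta$ and $b_m=\bar b_m$. The operators considered in \cite{NicT22} are
\begin{equation}\label{def-E}
\begin{aligned}
 &E=\prod_{n=1}^m S_n(-\xi_n|\alpha-1,\bar b_n)\,E_n^{\epsilon'_n,\epsilon_n}\,S_n^{-1}(-\xi_n|\alpha+1,b_n),\\
 &S(\lambda|a,b)=\begin{pmatrix} e^{\lambda-\eta(a+b)}&e^{\lambda-\eta(a-b)}\\ 1&1\end{pmatrix},
\end{aligned}
\end{equation}
where $E^{i,j}$ are the elementary $2\times2$ matrices. We denote by $i_1<\dots<i_s$ the sites with $\epsilon_n=2$, and by $i_{s+1}>\dots>i_m$ the sites with $\epsilon'_n=1$.

Until Theorem~\ref{th-finite}, the parameters $\eta,\xi_n,\varsigma_1,\varsigma_2$ are generic. The letter $b$ stands for an element of $\beta+\mathbb Z$, so that $[\eta b]\ne0$.

\subsection{Gauge transformation}

On $\mathbb C^2$ we use the vectors and covectors
\begin{equation}
 \rk h=\begin{pmatrix}e^{-\eta h/2}\\ e^{\eta h/2}\end{pmatrix},\qquad
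 \rb h=\tfrac12\big(e^{\eta h/2},\,-e^{-\eta h/2}\big),\qquad (h|h')=[\eta(h-h')/2].
\end{equation}
On $\mathbb C^2\otimes\mathbb C^2$, let $\omega=e^{-\eta/2}\ket{{\uparrow\downarrow}}-e^{\eta/2}\ket{{\downarrow\uparrow}}$, and
\begin{equation}
 \se=-\omega\,\omega^{t},\qquad \check R(u)=[u+\eta]+[u]\,\se .
\end{equation}
Direct calculation gives, for any $X_1$ acting trivially on space $0$,
\begin{align}
 &{}_0\rb h\,\se_{01}\,\rk{h'}_0=\rk{h-1}\rb{h'+1},\label{e-key}\\
 &\se_{01}X_1\se_{01}=-\tr_1(e^{\eta\sigma_1^z}X_1)\,\se_{01},\qquad \tr_0(e^{\eta\sigma_0^z}\se_{01})=-1,\label{e-tr}\\
 &\rk{-b}\rb b-\rk{b-2}\rb{2-b}=[\eta(b-1)]\,e^{\eta\sigma^z}.\label{rank-one}
\end{align}
By \eqref{e-key}, $\se$ annihilates $\rk h\otimes\rk{h+1}$ and $\rb{h+1}\otimes\rb h$.

Let $G(y)=e^{y\sigma^z/2}$ and $\mathcal G=\prod_nG_n(-\xi_n-\eta\alpha)$. With $u=-z-\eta/2$, we define
\begin{equation}
 U(z)=(-1)^N\mathcal G^{-1}G_0(u+\eta\alpha)\,\mathcal U(-z)\,G_0(u-\eta\alpha)\,\mathcal G,\qquad
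 \st(z)=\tr_0\big(e^{\eta\sigma_0^z}U(z)\big).
\end{equation}
From now on $w=w_1$, and a prime on an operator or a state refers to the chain of sites $2,\dots,N$. The auxiliary space of $U'$ is site $1$.

One has $R_{01}(u)=G_0(u)\,\mathbb P_{01}\check R_{01}(u)\,G_0(-u)$, where $\mathbb P$ is the permutation. Since $R_{01}$ commutes with $\mathbb P_{01}$ and with $G_0(y)G_1(y)$, it follows that $U=1$ for $N=0$ and that $U=-\check R_{01}(u-\xi_1)\,U'\,\check R_{01}(u+\xi_1)$. Expanding this product with \eqref{e-tr}, and writing $\spp(z)=[w+z][w+\eta-z]$, we get
\begin{equation}\label{rec-U}
 U(z)=\spp(z)\,U'+[w+\eta\pm z]\,\se_{01}U'+[w\pm z]\,U'\se_{01}-\spp(-z)\,\st'\,\se_{01}.
\end{equation}
With a second auxiliary space $\bar0$, the reflection equation \cite{Skl88} takes the form
\begin{multline}\label{RE}
 \check R_{\bar00}(y-z)\,U(z)\,\check R_{\bar00}(-y-z-\eta)\,U(y)\\
 =U(y)\,\check R_{\bar00}(-y-z-\eta)\,U(z)\,\check R_{\bar00}(y-z).
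\end{multline}

We shall use the even function $\mathcal Sf(z)=\sum_{y=\pm z}\frac{[2y-\eta]}{[2y]}f(y)$. It satisfies $\mathcal S1=2\cosh\eta$ and
\begin{equation}\label{S-rule}
 \mathcal S(gf)(z)=g(-z)\,\mathcal Sf(z)+[2z-\eta]\,\frac{g(z)-g(-z)}{[2z]}\,f(z).
\end{equation}

\begin{proposition}
One has $\mathcal SU=\st$, a multiple of the identity in the auxiliary space. Moreover, with $\sA(z)={}_0\rb{1-\beta}U(z)\rk{\beta-1}_0/[\eta(1-\beta)]$,
\begin{equation}\label{T-A}
 \mathsf T(z):=\frac{(-1)^N[\varsigma_1][\varsigma_2]}{[2z\pm\eta]}\,\mathcal G^{-1}\mathcal T(-z)\,\mathcal G
 =\sum_{y=\pm z}\frac{\sk(y)\,\sA(y)}{[2y][2y+\eta]} .
\end{equation}
\end{proposition}

\begin{proof}
The first statement is Sklyanin's crossing relation. It is clear for $N=0$; assume it for $U'$. We have
\begin{equation*}
 \spp(z)-\spp(-z)=[\eta][2z],\qquad [w+\eta\pm z]+[w\pm z]=2\cosh\eta\;\spp(z)-[\eta][2z-\eta].
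\end{equation*}
By \eqref{S-rule}, the last expression is the image of $\spp(-z)$ under $\mathcal S$. Hence the terms in $\se$ cancel when $\mathcal S$ is applied to \eqref{rec-U}, and $\mathcal SU=\spp(-z)\st'+[\eta][2z-\eta]U'$. Taking the trace of \eqref{rec-U} with \eqref{e-tr} gives the same expression for $\st$.

Next, comparing the four entries by means of \eqref{params},
\begin{equation*}
 [\varsigma_1][\varsigma_2]\,G(\eta\alpha-u)\,K_+(-z)\,G(-\eta\alpha-u)=\sk(-z)\,e^{\eta\sigma^z}+[2z-\eta]\,\rk{\beta-1}\rb{1-\beta}.
\end{equation*}
Thus $[2z\pm\eta]\,\mathsf T=\sk(-z)\,\st+[2z-\eta][\eta(1-\beta)]\,\sA$. This equals $\mathcal S(\sk\sA)$ by \eqref{S-rule}, because $\mathcal S\sA=\st$ and $\sk(z)-\sk(-z)=[2z][\eta(1-\beta)]$.
\end{proof}

\begin{lemma}\label{lem-E}
One has $\mathcal G^{-1}E\,\mathcal G=\prod_{n=1}^m\frac{e^\eta}{[\eta b_n]}\;\mathsf E$, where $\mathsf E$ acts on each site $n\le m$ as the product of the following vector and covector:
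\begin{equation*}
 \begin{cases}\rk{\bar b_{n-1}}&\text{if }\epsilon'_n=1,\\ \rk{-\bar b_{n-1}}&\text{if }\epsilon'_n=2,\end{cases}
 \qquad\qquad
 \begin{cases}-\rb{-b_{n-1}}&\text{if }\epsilon_n=1,\\ \rb{b_{n-1}}&\text{if }\epsilon_n=2.\end{cases}
\end{equation*}
\end{lemma}

\begin{proof}
Read off column $\epsilon'_n$ of the first matrix $S$ in \eqref{def-E}, and row $\epsilon_n$ of the inverse of the second. After conjugation by $\mathcal G$, their product is the stated one multiplied by
\begin{equation*}
 \frac{e^\eta}{[\eta b_n]}\,\exp\tfrac\eta2\big((b_n-b_{n-1})b_{n-1}-(\bar b_n-\bar b_{n-1})\bar b_{n-1}\big).
\end{equation*}
Since $2(b_n-b_{n-1})b_{n-1}=b_n^2-b_{n-1}^2-1$, and likewise for $\bar b_n$, the last factors multiply to $1$.
\end{proof}

\section{Bethe states and transfer matrix spectrum}
\label{sec-states}

We label states by polynomials in $\sinh^2z$ of the form $P(z)=\prod_{j=1}^M[z\pm\mu_j]$. The zeros of $P$ are the $2M$ points $\mu_j,-\mu_j$, taken modulo $i\pi$. We write $P^y(z)=[z\pm y]\,P(z)$ and, if $y$ is a zero of $P$, $P_y(z)=P(z)/[z\pm y]$. The Bethe states are defined by
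\begin{equation}\label{def-Psi}
\begin{aligned}
 &\Psi_b(1)=\bigotimes_{n=1}^N\frac{\rk{b+n-1}}{[\eta(b+n-1)]},\qquad \Psi_b(P^z)=\sB_b(z)\,\Psi_{b-2}(P),\\
 &\sB_b(z)=-\frac{{}_0\rb{1-b}\,U(z)\,\rk{1-b}_0}{[\eta][2z+\eta]} .
\end{aligned}
\end{equation}
This definition is consistent for two reasons. First, $U(z)$ is a Laurent polynomial of degree at most $N$ in $e^{2z}$, so $\mathcal SU=\st$ shows that $\sB_b(z)$ is a polynomial in $\sinh^2z$ of degree less than $N$. Second, take the matrix element of \eqref{RE} between $\rb{2-b}\otimes\rb{1-b}$ and $\rk{2-b}\otimes\rk{3-b}$. The outer $\check R$-matrices act as scalars, and \eqref{e-key} applied to the inner ones gives $\sB_b(z)\sB_{b-2}(y)=\sB_b(y)\sB_{b-2}(z)$.

\subsection{The one-site recursion}

For $P$ with simple zeros and a function $f$, define the deletion of one root by
\begin{equation}\label{def-D}
 \mathrm D_f\Psi(P)=\sum_{z:\,P(z)=0}f(z)\,\frac{P_z(z+\eta)}{[2z]\,P_z(z)}\,\Psi(P_z).
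\end{equation}

\begin{proposition}\label{prop-rec}
Let the vectors and covectors below belong to site $1$. Then
\begin{align}
 &-\rb{-b}\,\Psi_b(P)=P(w)\,\Psi'_{b+1}(P),\label{R1}\\
 &\rb b\,\Psi_b(P)=P(w)\,\mathrm D_f\Psi'_{b-1}(P),\qquad f(z)=\sd_1(z)\,\frac{[z-w-\eta b]}{[z-w]},\label{R2}\\
 &\sd_1(w)\,P(w+\eta)\ \rk{-b}\otimes\Psi'_{b-1}(P)=\Psi_b(P^w).\label{I2}
\end{align}
\end{proposition}

As $[\eta b]=\rk{-b}\rb b-\rk b\rb{-b}$, the first two formulae combine into
\begin{equation}\label{rec}
 \frac{[\eta b]}{P(w)}\,\Psi_b(P)=\rk b\otimes\Psi'_{b+1}(P)+\rk{-b}\otimes\mathrm D_f\Psi'_{b-1}(P).
\end{equation}

\begin{proof}
Let $\Pi=\rk{-b}\rb{2-b}$. By \eqref{rec-U} and \eqref{e-key},
\begin{equation}\label{rec-B}
 -[\eta][2z+\eta]\,\sB_b(z)=[w+\eta\pm z]\,\Pi U'+[w\pm z]\,U'\Pi-\spp(-z)\,\st'\,\Pi .
\end{equation}
In each of the following three cases only one term survives:
\begin{align}
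 &\rb{-b}\,\sB_b(z)=[w\pm z]\,\sB'_{b+1}(z)\,\rb{2-b},\label{B1}\\
 &\sB_b(z)\,\rk{2-b}=[w+\eta\pm z]\,\rk{-b}\,\sB'_{b-1}(z),\label{B2}\\
 &\sB_b(w)=-\rk{-b}\rb{2-b}\,U'(w).\label{B3}
\end{align}
Formula \eqref{R1} is clear for $P=1$ and follows in general from \eqref{B1}. Every $\se_{n,n+1}$ annihilates $\Psi_{b-2}(1)$, so $U'(w)$ acts on this state as $\sd_1(w)$. Hence \eqref{B3} gives \eqref{I2} for $P=1$, and \eqref{B2} extends it to all $P$.

To prove \eqref{R2}, consider $F_b(P)=\rb b\Psi_b(P)/P(w)$ as a function of $w$. By \eqref{rec-B} it is rational in $e^{2w}$ and bounded at $0$ and $\infty$. Its poles are simple and lie at the zeros of $P$. By \eqref{I2}, its residues are those of $\mathrm D_f\Psi'_{b-1}(P)$. The difference of the two functions is therefore constant.

As $\nu w\to+\infty$ with $\nu\in\{1,-1\}$, the sum $\mathrm D_f\Psi'_{b-1}(P)$ tends to $e^{\nu\eta b}$ times a vector independent of $\nu$. If $F_b(P)$ has the same property, the constant vanishes, because $e^{2\eta b}\neq1$. We check the property by induction, starting from $F_b(1)=0$. By \eqref{R1} and \eqref{B2},
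\begin{equation*}
 [\eta(b-2)]\,F_b(P^z)=\frac{\rb b\sB_b(z)\rk{b-2}}{[w\pm z]}\,\Psi'_{b-1}(P)
 +[\eta b]\,\frac{[w+\eta\pm z]}{[w\pm z]}\,\sB'_{b-1}(z)\,F_{b-2}(P).
\end{equation*}
The second term behaves as $e^{2\nu\eta}e^{\nu\eta(b-2)}$, as required. For the first, put $Y=\rb{2-b}U'\rk{b-2}$. Then $\rb bU'\rk{-b}=Y+[\eta(b-1)]\,\st'$ by \eqref{rank-one}. So the matrix element of \eqref{rec-B}, divided by $[w\pm z]$, tends to
\begin{multline*}
 \big(e^{2\nu\eta}[\eta b]-[\eta(b-2)]\big)\,Y+[\eta(b-2)]\big(e^{\nu\eta}[\eta b]-[\eta(b-1)]\big)\,\st'\\
 =e^{\nu\eta b}\big([2\eta]\,Y+[\eta][\eta(b-2)]\,\st'\big).
\end{multline*}
This completes the induction.
\end{proof}

\subsection{Action of the transfer matrix}

We write $\Psi=\Psi_\beta$, and define for any polynomial $P$ in $\sinh^2z$
\begin{equation}
 W_P(z)=\frac{\sk(z)\,\sd(z)\,P(z+\eta)}{[2z][2z+\eta]},\qquad \mathcal LP(z)=W_P(z)+W_P(-z).
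\end{equation}

\begin{proposition}\label{prop-T}
Let $P(z)=\prod_{j=1}^M[z\pm\mu_j]$ and $\hat P=P^{\mu_0}$. Then
\begin{equation}\label{off-shell}
 \mathsf T(\mu_0)\,\Psi(P)=\sum_{j=0}^M\frac{\mathcal LP(\mu_j)}{\hat P_{\mu_j}(\mu_j)}\,\Psi(\hat P_{\mu_j}).
\end{equation}
\end{proposition}

\begin{proof}
Regard the auxiliary space as the first site of a chain of $N+1$ sites, with parameter $w=y$ and Bethe states $\Psi^+_b$. For this chain, \eqref{B3} and \eqref{I2} with $b=\beta+1$ give
\begin{equation*}
 -\rb{1-\beta}\,U(y)\,\Psi^+_{\beta-1}(P)=\sd(y)\,P(y+\eta)\,\Psi(P).
\end{equation*}
Inserting \eqref{rec} for $\Psi^+_{\beta-1}(P)$, we obtain
\begin{multline*}
 \sA(y)\,\Psi(P)=\sd(y)\frac{P(y+\eta)}{P(y)}\,\Psi(P)\\
 -[2y+\eta]\sum_{z:\,P(z)=0}\frac{W_P(z)}{\sk(z)\,P_z(z)}\,\big(\coth(y-z)+\coth\eta(\beta-1)\big)\,\Psi\big((P_z)^y\big).
\end{multline*}
It remains to substitute this into \eqref{T-A} and to use
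\begin{equation*}
 \sum_{y=\pm\mu_0}\frac{\sk(y)}{[2y]}\,\big(\coth(y-z)+\coth\eta(\beta-1)\big)=\frac{\sk(z)}{[\mu_0\pm z]} .
\end{equation*}
Both sides of this identity are rational in $e^{2z}$ and bounded at $0$ and $\infty$. They have the same residues, and both tend to $-e^{\eta(1-\beta)}$ as $z\to+\infty$.
\end{proof}

Let now $Q(z)=\prod_{j=1}^M[z\pm\lambda_j]$, let $Z$ be the set of its zeros, and put $W=W_Q$. The Bethe equations are
\begin{equation}\label{Bethe}
 W(\lambda_j)+W(-\lambda_j)=0,\qquad 1\le j\le M .
\end{equation}
When they hold, \eqref{off-shell} gives $\mathsf T\,\Psi(Q)=\theta\,\Psi(Q)$ with $\theta=\mathcal LQ/Q$. The corresponding eigenvalue of $\mathcal T(\lambda)$ is
\begin{equation}
 \tau_Q(\lambda)=\frac{(-1)^N[2\lambda\pm\eta]}{[\varsigma_1][\varsigma_2]}\,\theta(\lambda),
\end{equation}
which is the homogeneous $TQ$-equation of \cite{NicT22}. We introduce
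\begin{equation}
 t(u)=\frac{[\eta]}{[u\pm\eta/2]},\qquad K(u)=\frac{i\,[2\eta]}{2\pi\,[u\pm\eta]},\qquad
 \varrho_N(\mu)=\frac i{2\pi}\,\partial_\mu\log\frac{W(\mu)}{W(-\mu)},
\end{equation}
and the symmetric Gaudin matrix
\begin{equation}\label{Gaudin}
 \mathcal N_{jk}=i\frac{d}{d\lambda_k}\log\frac{W(\lambda_j)}{W(-\lambda_j)}
 =2\pi\big(\delta_{jk}\,\varrho_N(\lambda_j)+K(\lambda_j-\lambda_k)-K(\lambda_j+\lambda_k)\big).
\end{equation}
A solution of \eqref{Bethe} is called \emph{regular} if the zeros of $Q$ are simple, $\sk(z)\sd(z)Q(z+\eta)\ne0$ on $Z$, and $\det\mathcal N\neq0$. These are the non-degeneracy conditions under which $\mathcal N^{-1}$, which enters the formula of \cite{NicT22}, is defined.

\section{Action of local operators on Bethe states}
\label{sec-action}

Formulae \eqref{R1} and \eqref{R2} remove the first site, and \eqref{I2} puts it back in the state $\rk{-b}$. We need one more formula.

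\begin{lemma}
With $\bar f(z)=-\sd(z)\,[z-w-\eta b]/[z-w+\eta]$,
\begin{equation}\label{I1}
 \sd_1(w)\,P(w+\eta)\ \rk b\otimes\Psi'_{b+1}(P)=\mathrm D_{\bar f}\Psi_b(P^w).
\end{equation}
\end{lemma}

\begin{proof}
Solve \eqref{rec} for $\rk b\otimes\Psi'_{b+1}(P)$ and apply \eqref{I2} to each term of the sum. The zeros $z$ of $P$ contribute as in \eqref{I1}, because
\begin{equation*}
 -f(z)\,[w+\eta\pm z]=\bar f(z)\,\frac{[z+\eta\pm w]}{[z\pm w]} .
\end{equation*}
The term in $\Psi_b(P)$ is the contribution of $z=w$, because $\bar f(w)=\sd_1(w)[2w][\eta b]$. Finally $\bar f(-w)=0$.
\end{proof}

To state the action of $\mathsf E$, we define, with $n=i_p$,
\begin{equation}
 h_p(z)=\prod_{k<n}[z-w_k]\times
 \begin{cases}
 {[z-w_n-\eta b_{n-1}]}\prod_{k=n+1}^m[z-w_k-\eta]&\text{if }p\le s,\\[1mm]
 {[z-w_n-\eta\bar b_{n-1}]}\prod_{k=n+1}^m[z-w_k+\eta]&\text{if }p>s,
 \end{cases}
\end{equation}
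and, with $\mathbf z=(z_1,\dots,z_m)$,
\begin{align}
 &H_m(\mathbf z)=\frac{\prod_{p,k=1}^m[z_p+w_k+\eta]}{\prod_{q<p}[z_q-z_p-\eta][z_q+z_p+\eta]}\;\prod_{p=1}^m\frac{\sk(w_p)}{\sk(z_p)}\,h_p(z_p),\label{def-H}\\
 &\mathsf c=\frac{(-1)^s}{\prod_{l<k\le m}[\xi_k-\xi_l]\ \prod_{l\le k\le m}[\xi_k+\xi_l]} .
\end{align}
Let $\hat Z=Z\cup\{w_1,\dots,w_m\}$ and $\mathbf w=(w_1,\dots,w_m)$. For $\mathbf z\in\hat Z^m$ with distinct values of $\sinh^2z_p$, set
\begin{equation}
 \hat Q_{\mathbf z,p}(y)=Q(y)\,\frac{\prod_{k=1}^m[y\pm w_k]}{\prod_{q\le p}[y\pm z_q]},\qquad
 J(\mathbf z)=\prod_{p=1}^m\frac{W(z_p)}{\hat Q_{\mathbf z,p}(z_p)} .
\end{equation}

\begin{proposition}\label{prop-action}
For generic $\lambda_1,\dots,\lambda_M$,
\begin{equation}\label{action}
 \mathsf E\,\Psi(Q)=(-1)^m\,\mathsf c\sum_{\mathbf z}H_m(\mathbf z)\,\frac{J(\mathbf z)}{J(\mathbf w)}\,\Psi(\hat Q_{\mathbf z,m}),
\end{equation}
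where $\mathbf z$ runs over the elements of $Z^s\times\hat Z^{m-s}$ with distinct values of $\sinh^2z_p$.
\end{proposition}

\begin{proof}
Remove the sites $1,\dots,m$ by \eqref{R1} and \eqref{R2}, then put back the sites $m,\dots,1$ by \eqref{I2} and \eqref{I1}. By Lemma~\ref{lem-E} this is the action of $\mathsf E$, and the heights match since $b_m=\bar b_m$.

A root $z_p$ is deleted at each of the sites $i_1,\dots,i_m$, in this order, with a weight $f_p$ of type $f$ for $p\le s$ and of type $\bar f$ for $p>s$. The zeros $-w_k$ do not contribute, since the weight vanishes there. Let $\mathcal I_p$ be the set of sites not yet put back when $z_p$ is deleted:
\begin{equation*}
 \mathcal I_p=\{1,\dots,m\}\quad(p\le s),\qquad \mathcal I_p=\{1,\dots,i_p-1\}\quad(p>s).
\end{equation*}
Just after this deletion the polynomial is $\hat Q_{\mathbf z,p}(y)/\prod_{k\in\mathcal I_p}[y\pm w_k]$. The coefficient of $\Psi(\hat Q_{\mathbf z,m})$ is thus the product of three expressions, coming from the removals, the insertions and the deletions (all site indices are at most $m$):
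\begin{align*}
 &\prod_nQ(w_n)\ \prod_{p\le s}\,\prod_{k>i_p}[w_k\pm z_p]^{-1},\\
 &\frac{\prod_p\prod_{k\in\mathcal I_p}[w_k+\eta\pm z_p]}{\prod_n\big(\sd_n(w_n)\,Q(w_n+\eta)\prod_{k>n}[w_n+\eta\pm w_k]\big)},\\
 &J(\mathbf z)\prod_p\frac{f_p(z_p)}{[\eta]\,\sk(z_p)\,\sd(z_p)}\;
 \frac{\prod_{k\in\mathcal I_p}[z_p\pm w_k]\prod_{k\notin\mathcal I_p}[z_p+\eta\pm w_k]}{\prod_{q<p}[z_p+\eta\pm z_q]} .
\end{align*}
Collect the factors which involve $z=z_p$ and $w_k$, including those of $f_p/\sd$, and put $n=i_p$. Their product is $[z+w_k+\eta]$ times the following entry:
\begin{center}
\begin{tabular}{c|ccc}
 & $k<n$ & $k=n$ & $k>n$\\ \hline
 $p\le s$ & $[z-w_k]$ & $[z-w_n-\eta b_{n-1}]$ & $[z-w_k-\eta]$\\
 $p>s$ & $[z-w_k]$ & $-[z-w_n-\eta\bar b_{n-1}]$ & $[z-w_k+\eta]$
\end{tabular}
\end{center}
This produces the $h_p(z_p)$ and a sign $(-1)^{m-s}$. The factors independent of $\mathbf z$ are equal to
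\begin{equation*}
 \frac1{J(\mathbf w)}\prod_n\frac{\sk(w_n)}{[2\xi_n]\prod_{k>n}[\xi_n\pm\xi_k]} .
\end{equation*}
For $q<p$ one has $[z_p+\eta\pm z_q][\xi_q\pm\xi_p]=[z_q-z_p-\eta][z_q+z_p+\eta][\xi_p\pm\xi_q]$, and we arrive at the coefficient in \eqref{action}. The choices $z_p=w_k$ with $k<i_p$ do not arise in the procedure, but they may be included in the sum since $h_p(w_k)=0$.
\end{proof}

\section{Correlation functions}
\label{sec-corr}

We now fix a regular solution of \eqref{Bethe}, and suppose that $\tau_Q$ is a \emph{simple} eigenvalue: for some $\lambda_0$, the number $\tau_Q(\lambda_0)$ is an algebraically simple eigenvalue of $\mathcal T(\lambda_0)$. This is the situation of \cite{NicT22}, where the whole spectrum is simple. Let $\bra Q$ and $\ket Q$ be the corresponding left and right eigenvectors. They are eigenvectors of every $\mathcal T(\lambda)$, and $\langle\,Q\,|\,Q\,\rangle\neq0$. Set
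\begin{equation}
 \mathcal M(\lambda,\xi)=i\big(t(\xi-\lambda)-t(\xi+\lambda)\big),\qquad
 \mathcal R_{jk}=\sum_{l=1}^M(\mathcal N^{-1})_{jl}\,\mathcal M(\lambda_l,\xi_k),
\end{equation}
and define functions $\Omega_1,\dots,\Omega_m$ on $\hat Z$ by
\begin{equation}
 \Omega_k(\lambda_j)=-\Omega_k(-\lambda_j)=\mathcal R_{jk},\qquad \Omega_k(w_n)=-\delta_{nk}.
\end{equation}

\subsection{Scalar products}

Let $\phi_k=i(\mathcal L-\theta)\,\partial_{\lambda_k}Q$, for $1\le k\le M$.

\begin{lemma}\label{lem-phi}
Each $\phi_k(\mu)$ is a polynomial in $\sinh^2\mu$ of degree at most $N+M-2$, and
\begin{align}
 &\phi_k(\lambda_j)=W(\lambda_j)\,\mathcal N_{jk},\label{phi-lambda}\\
 &\phi_k(w_n)=W(w_n)\,\mathcal M(\lambda_k,\xi_n),\qquad
 \phi_k(w_n+\eta)=-W(-w_n-\eta)\,\mathcal M(\lambda_k,\xi_n).\label{phi-w}
\end{align}
\end{lemma}

\begin{proof}
Since $\mathcal M(\lambda_k,z+\eta/2)=i\,\partial_{\lambda_k}\log\big(Q(z+\eta)/Q(z)\big)$,
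\begin{equation*}
 \phi_k(\mu)=\sum_{z=\pm\mu}W(z)\,\mathcal M(\lambda_k,z+\tfrac\eta2)
 =\frac{i[\eta][2\lambda_k]}{[\mu\pm\lambda_k]}\sum_{z=\pm\mu}\frac{\sk(z)\,\sd(z)\,Q_{\lambda_k}(z+\eta)}{[2z]} .
\end{equation*}
The last sum is a polynomial of degree at most $N+M-1$, which vanishes at $\lambda_k$ by \eqref{Bethe}. The first sum gives \eqref{phi-w}, since $\sd(-w_n)=\sd(w_n+\eta)=0$. Finally, at $\mu=\lambda_j$ one has $-\theta\,\partial_{\lambda_k}Q=\delta_{jk}\,\theta\,\partial_\mu Q=\delta_{jk}\,\partial_\mu\mathcal LQ$. Hence $\phi_k(\lambda_j)$ is $i$ times the total derivative of $W(\lambda_j)+W(-\lambda_j)$ with respect to $\lambda_k$, which is \eqref{phi-lambda}.
\end{proof}

Appendix~\ref{app} deduces from this lemma that $\Psi(Q)\neq0$. We may therefore take $\ket Q=\mathcal G\,\Psi(Q)$. Write $V(\mu_1,\dots,\mu_M)=\prod_{j<k}[\mu_j\pm\mu_k]$.

\begin{proposition}\label{prop-SP}
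There is a constant $C\ne0$ such that, for all $P(z)=\prod_{j=1}^M[z\pm\mu_j]$,
\begin{equation}
 \mathsf F(\mu_1,\dots,\mu_M):=V(\mu_1,\dots,\mu_M)\,\bra Q\mathcal G\,\Psi(P)=C\det_{1\le j,k\le M}\phi_k(\mu_j).
\end{equation}
\end{proposition}

\begin{proof}
Apply $\bra Q\mathcal G$ to \eqref{off-shell} and multiply by $V(\mu_0,\dots,\mu_M)$. This gives
\begin{equation*}
 \sum_{j=0}^M(-1)^j\,(\mathcal LX-\theta X)(\mu_j)\;\mathsf F(\mu_0,\dots,\mu_{j-1},\mu_{j+1},\dots,\mu_M)=0
\end{equation*}
for $X=\hat P_{\mu_0}$. For fixed $X$ the left-hand side is alternating in $\mu_0,\dots,\mu_M$, so the identity holds for each $X=\hat P_{\mu_l}$. These span the polynomials of degree at most $M$, so it holds for $X=\partial_{\lambda_k}Q$. In other words, $\phi_k\wedge\mathsf F=0$ in the exterior algebra of the space of polynomials. The $\phi_k$ are linearly independent by \eqref{phi-lambda}, so $\mathsf F$ is a multiple of $\phi_1\wedge\dots\wedge\phi_M$. It is not zero, since $\langle\,Q\,|\,Q\,\rangle\ne0$.
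\end{proof}

\begin{corollary}\label{cor-SP}
For $\mathbf z\in\hat Z^m$ with distinct values of $\sinh^2z_p$,
\begin{equation}\label{ratio}
 \frac{J(\mathbf z)}{J(\mathbf w)}\;\frac{\bra Q\mathcal G\,\Psi(\hat Q_{\mathbf z,m})}{\bra Q\mathcal G\,\Psi(Q)}=(-1)^m\det_{1\le p,k\le m}\Omega_k(z_p).
\end{equation}
\end{corollary}

\begin{proof}
Both sides change sign when $z_p=\lambda_j$ is replaced by $-\lambda_j$. We may thus assume that a permutation $\pi$ takes the list $(\mathbf w,\boldsymbol\lambda)$ to $(\mathbf z,\mathbf r)$, where $\mathbf r$ lists the remaining $M$ roots. Computing $V(\mathbf w,\boldsymbol\lambda)$ in both orders gives
\begin{equation*}
 \frac{J(\mathbf z)}{J(\mathbf w)}=\sgn\pi\;\frac{V(\mathbf r)/\prod_jW(r_j)}{V(\boldsymbol\lambda)/\prod_jW(\lambda_j)} .
\end{equation*}
By Lemma~\ref{lem-phi}, the columns $\big(\phi_k(y)/W(y)\big)_k$, for $y$ in $(\mathbf w,\boldsymbol\lambda)$, form the matrix $\mathcal N\,(\mathcal R\ \ 1)$. By Proposition~\ref{prop-SP}, the left-hand side of \eqref{ratio} is therefore $\sgn\pi$ times the minor of $(\mathcal R\ \ 1)$ on the columns $\mathbf r$. This is the determinant of the square matrix obtained by placing above $(\mathcal R\ \ 1)$ the $m$ unit rows which mark the positions of $z_1,\dots,z_m$. Right multiplication by $\left(\begin{smallmatrix}1&0\\ -\mathcal R&1\end{smallmatrix}\right)$ makes this matrix block triangular, with diagonal blocks $-\Omega_k(z_p)$ and $1$.
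\end{proof}

\subsection{Correlation functions in the finite chain}

The parameters need no longer be generic.

\begin{theorem}\label{th-finite}
Let $\lambda_1,\dots,\lambda_M$ be a regular solution of the Bethe equations such that $\tau_Q$ is a simple eigenvalue. Then, whenever the denominators on the right-hand side do not vanish,
\begin{equation}\label{result-finite}
 \frac{\bra QE\ket Q}{\langle\,Q\,|\,Q\,\rangle}
 =\mathsf c\prod_{n=1}^m\frac{e^\eta}{[\eta b_n]}\ \sum_{\mathbf z\in Z^s\times\hat Z^{m-s}}H_m(\mathbf z)\det_{1\le p,k\le m}\Omega_k(z_p).
\end{equation}
\end{theorem}

\begin{proof}
For generic parameters, \eqref{action} extends by continuity to the given roots. Combine it with Lemma~\ref{lem-E} and \eqref{ratio}. The terms with two equal values of $\sinh^2z_p$ can be added, as their determinant vanishes.

In general, since $\det\mathcal N\ne0$, the implicit function theorem deforms the solution analytically with $\eta,\xi_n,\varsigma_1,\varsigma_2$. For generic nearby values, $\tau_Q(\lambda_0)$ is an eigenvalue because $\Psi(Q)\neq0$. It is thus the continuation of the given simple eigenvalue. The spectral projector of a simple eigenvalue is continuous, so \eqref{result-finite} passes to the limit.
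\end{proof}

\begin{rem}
This is Theorem~5.1 of \cite{NicT22}. In the notation of that paper, $w_n=\xi_n^{(1)}$, $\varsigma_{1,2}=\varsigma_\pm^{(D)}$ and $z_p=\lambda^\sigma_{\mathrm b_p}$. The signs $\sigma_{\mathrm b_p}$ are here absorbed in the rows of the determinant, and the index $N+m+1-b_l$ in the matrix $\Omega$ there should be read as $M+m+1-b_l$.
\end{rem}

\subsection{Correlation functions in the half-infinite chain}

In the massless regime, let $\eta=-i\zeta$ with $0<\zeta<\pi$, and $\Lambda=+\infty$. In the massive regime, let $\eta<0$ and $\Lambda=-i\pi/2$. Put $I=[-\Lambda,\Lambda]$, and let $*$ denote convolution along $I$. The operator $1+K*$ is injective on $L^1(I)$, since its Fourier symbol,
\begin{equation*}
 1+\frac{\sinh((\pi/2-\zeta)k)}{\sinh(\pi k/2)}\qquad\text{or}\qquad 1+e^{2|k|\eta},
\end{equation*}
is positive. The well-known solution of $\rho+K*\rho=it/\pi$ is, in the two regimes,
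\begin{equation}
 \rho(z)=\frac1{\zeta\cosh(\pi z/\zeta)},\qquad
 \rho(z)=\frac i\pi\,\frac{\vartheta_1'(0,e^\eta)}{\vartheta_2(0,e^\eta)}\,\frac{\vartheta_3(iz,e^\eta)}{\vartheta_4(iz,e^\eta)} .
\end{equation}
It has no zero on $I$, and its residue at $-\eta/2$ is $1/(i\pi)$. For small $\xi$, the function $\Phi(z,\xi)=\frac12\big(\rho(z-\xi)-\rho(z+\xi)\big)$ satisfies
\begin{equation}\label{eq-Phi}
 \Phi(z,\xi)=\frac{\mathcal M(z,\xi)}{2\pi}-\int_IK(z-y)\,\Phi(y,\xi)\,dy
\end{equation}
in the strip around $I$ bounded by the nearest of the lines $I+\eta$, $I-\eta$ modulo $i\pi$.

Fix generic $\varsigma_1,\varsigma_2$ and small generic $\xi_1,\dots,\xi_m$, and let the other $\xi_n$ tend uniformly to $0$ as $N\to\infty$. We consider eigenstates as in Theorem~\ref{th-finite} with the following properties.
\begin{itemize}
\item[(H1)] The measures $\frac1N\sum_{z\in Z\cap I}\delta_z$ converge weakly to $\rho(z)\,dz$.
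\item[(H2)] The roots outside $I$ are boundary roots $\check\lambda_\sigma=\eta/2-\varsigma_\sigma+\check\epsilon_\sigma$, for $\sigma$ in a fixed subset $\Sigma$ of $\{1,2\}$. They satisfy $N\check\epsilon_\sigma\to0$, and their limits lie in the above strip.
\item[(H3)] In the massless regime only: the terms with $|z|>L$ in $\sum_{z\in Z}|\Omega_k(z)|$, and the terms with some $|z_p|>L$ in \eqref{result-finite}, give contributions which tend to $0$ as $L\to\infty$, uniformly in $N$.
\end{itemize}
Properties (H1) and (H2) are the description of the ground state which \cite{NicT22} takes from \cite{SkoS95,KapS96,GriDT19}; the strip is needed there as well, to use \eqref{eq-Phi} at a boundary root. Property (H3) is what allows sums to be replaced by integrals over an unbounded interval, a replacement made in \cite{NicT22} without estimate. Integrals over the real line are understood as limits of integrals over $[-L,L]$.

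\begin{theorem}\label{th-infinite}
Let $\mathcal C$ be the union of $I$ and of small clockwise circles around the points $\varsigma_\sigma-\eta/2$, $\sigma\in\Sigma$. Let $\mathcal C_{\boldsymbol\xi}$ be the union of $\mathcal C$ and of small clockwise circles around $w_1,\dots,w_m$. Under \textup{(H1)--(H3)},
\begin{equation}\label{result-infinite}
 \lim_{N\to\infty}\frac{\bra QE\ket Q}{\langle\,Q\,|\,Q\,\rangle}
 =\mathsf c\prod_{n=1}^m\frac{e^\eta}{[\eta b_n]}\int_{\mathcal C}\prod_{p\le s}dz_p\int_{\mathcal C_{\boldsymbol\xi}}\prod_{p>s}dz_p\;H_m(\mathbf z)\det_{1\le p,k\le m}\Phi(z_p,\xi_k).
\end{equation}
\end{theorem}

\begin{proof}
Fix $k$. By \eqref{Gaudin}, the linear system defining $\mathcal R$ reads, for $z\in Z$,
\begin{equation*}
 \Omega_k(z)=\frac{\Phi_N(z)}{\varrho_N(z)},\qquad
 \Phi_N(z):=\frac{\mathcal M(z,\xi_k)}{2\pi}-\sum_{y\in Z}K(z-y)\,\Omega_k(y).
\end{equation*}
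Explicitly,
\begin{equation*}
 \varrho_N(z)=\frac i{2\pi}\sum_{n=1}^N\big(t(z-\xi_n)+t(z+\xi_n)\big)-\sum_{y\in Z}K(z-y)
 +\frac i{2\pi}\,\partial_z\log\frac{\sk(z)\,[2z-\eta]}{\sk(-z)\,[2z+\eta]} .
\end{equation*}
Hence (H1) and (H2) give $\varrho_N/N\to it/\pi-K*\rho=\rho$ locally uniformly on $I$, and $1/\varrho_N\sim2\pi i\,\check\epsilon_\sigma$ at $\check\lambda_\sigma$ and $-\check\lambda_\sigma$.

We show that $\Phi_N\to\Phi(\cdot,\xi_k)$, by the usual compactness argument for quadrature methods \cite{Ans71}. Let $c_N=1+\sum_{z\in Z}|\Omega_k(z)|$. The functions $\Phi_N/c_N$ are bounded and equicontinuous on $I$, and bounded at the boundary roots. From any subsequence we can extract another along which $1/c_N\to\gamma$ and $\Phi_N/c_N\to\Phi_\infty$ locally uniformly on $I$. The boundary roots contribute $O(\check\epsilon_\sigma)$ to $\sum_z|\Omega_k(z)|/c_N$. So (H1) and (H3) give
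\begin{equation*}
 \gamma+\int_I|\Phi_\infty(z)|\,|dz|=1,\qquad \Phi_\infty+K*\Phi_\infty=\gamma\,\frac{\mathcal M(\cdot,\xi_k)}{2\pi}.
\end{equation*}
By injectivity $\Phi_\infty=\gamma\,\Phi(\cdot,\xi_k)$, and then $\gamma\neq0$. Thus $c_N$ is bounded and $\Phi_N\to\Phi(\cdot,\xi_k)$ locally uniformly on $I$. By \eqref{eq-Phi}, the convergence also holds at the boundary roots.

Consider now the measure with masses $\Omega_k(z)/\sk(z)$ at the points of $\hat Z$. We compare it with the form $\Phi(z,\xi_k)\,dz/\sk(z)$.
\begin{itemize}
\item On $I$, the measure converges to this form.
\item The mass at $\check\lambda_\sigma$ tends to $0$. At $-\check\lambda_\sigma$, the denominator $\sk$ contains the factor $-[\check\epsilon_\sigma]$, so the mass tends to $-2\pi i$ times the residue of the form at $\varsigma_\sigma-\eta/2$.
\item The mass at $w_n$ is $-\delta_{nk}/\sk(w_n)$, which is $-2\pi i$ times the residue of the form at $w_n$.
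\end{itemize}
After expansion of the determinant, \eqref{result-finite} is the integral of $H_m(\mathbf z)\prod_p\sk(z_p)$ against products of these measures. This function is independent of $N$, and is holomorphic near the product of the limiting supports. The limit \eqref{result-infinite} follows, the large roots being negligible by (H3) in the massless regime.
\end{proof}

This is Theorem~5.2 of \cite{NicT22}. For a boundary root outside the strip the same proof applies, provided that $\Phi$ is defined near $\varsigma_\sigma-\eta/2$ by the right-hand side of \eqref{eq-Phi}.

\section{Conclusion}

We have derived the correlation functions of \cite{NicT22} from the recursion \eqref{rec}. Used on the physical sites, it gives the function $H_m$. Used on the auxiliary space, it gives the off-shell action of the transfer matrix, and hence the determinant. The proof stays throughout at the given boundary condition and involves no bulk monodromy matrix.

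The restriction $\sum_n\epsilon_n=\sum_n\epsilon'_n$ of \cite{NicT22} has a simple meaning here. Without it, putting the sites back leads to states $\Psi_b$ with $b\neq\beta$, to which Proposition~\ref{prop-T} does not apply. We have not treated those operators, nor have we proved (H1)--(H3) for the ground state.

\appendix
\section{Non-vanishing of the Bethe eigenstates}
\label{app}

The parameters are generic in this appendix. Let $\mathcal W_{N,M}$ be the space of symmetric polynomials in $\sinh^2\mu_1,\dots,\sinh^2\mu_M$, of degree less than $N$ in each variable, which vanish whenever $(\mu_1,\mu_2)=(w_n,w_n+\eta)$ for some $n$. We view them as functions of $P(z)=\prod_j[z\pm\mu_j]$. Spaces of this kind are familiar from the theory of weight functions and shuffle algebras \cite{TarV97,FeiO97}.

\begin{lemma}
$\mathcal W_{N,M}$ is the space of the functions $P\mapsto\ell(\Psi_b(P))$, with $\ell\in\mathcal H^*$.
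\end{lemma}

\begin{proof}
The cases $N=0$ and $M=0$ are clear, and we use induction on $N$.

Suppose that $P(w_n)=P(w_n+\eta)=0$, the other roots being generic. If $n=1$, then $\Psi_b(P)=0$ by \eqref{I2}. If $n>1$, all the primed states in \eqref{rec} vanish by induction, except for four values of $z$. For $z=w_n$ and $z=-w_n-\eta$ one has $P_z(z+\eta)=0$, and for $z=-w_n$ and $z=w_n+\eta$ one has $\sd_1(z)=0$. So $\ell(\Psi_b)\in\mathcal W_{N,M}$.

Conversely, let $F\in\mathcal W_{N,M}$. Then $F(P^w)=P(w+\eta)F_2(P)$ with $F_2\in\mathcal W'_{N-1,M-1}$, so that $F_2=\ell_2(\Psi'_{b-1})$ for some $\ell_2$. By \eqref{I2}, after subtracting a multiple of $(\rb b\otimes\ell_2)\Psi_b$ we may assume that $F(P^w)=0$. Then $F(P)=P(w)F_1(P)$ with $F_1\in\mathcal W'_{N-1,M}$, so that $F_1=\ell_1(\Psi'_{b+1})$. By \eqref{R1}, $F=-(\rb{-b}\otimes\ell_1)\Psi_b$.
\end{proof}

Let now $Q$ be given by a regular solution of \eqref{Bethe}; no assumption on $\tau_Q$ is made. By Lemma~\ref{lem-phi}, the function $\det\phi_k(\mu_j)/V(\mu_1,\dots,\mu_M)$ belongs to $\mathcal W_{N,M}$, since the rows at $w_n$ and $w_n+\eta$ are proportional. By \eqref{phi-lambda} it does not vanish at $P=Q$. It is of the form $\ell(\Psi(P))$, and therefore $\Psi(Q)\ne0$.

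\end{document}
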